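\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}

\title{Recurrence classification of reflecting Brownian motion\\ in three-dimensional polyhedral cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Z$ be a semimartingale reflecting Brownian motion in a convex polyhedral cone in $\R^3$. When the cone is the octant, Bramson, Dai and Harrison [\emph{Ann. Appl. Probab.} \textbf{20} (2010) 753--783] showed that $Z$ is positive recurrent exactly when all of its fluid paths tend to the origin.

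We give necessary and sufficient conditions for positive recurrence in a cone with any number of faces, under the standard hypotheses for existence of $Z$. For every nonzero drift we also decide between null recurrence and transience, including all borderline cases. The fluid criterion turns out to be special to three faces. With four faces, positive recurrence can depend on the covariance matrix. With five, it can hold for every covariance matrix although a linear fluid path diverges.
\end{abstract}

\section{Introduction}

We study the long-run behavior of a semimartingale reflecting Brownian motion (SRBM) $Z$ in a cone
\[
S=\{z\in\R^3: n_i\cdot z\ge0,\ i=1,\dots,m\}.
\]
The cone has nonempty interior, contains no line, and has $m\ge3$ distinct two-dimensional faces $F_i=\{z\in S:n_i\cdot z=0\}$. The data are a drift $\theta$, a nonsingular covariance matrix $\Gamma$ and reflection vectors $R^1,\dots,R^m$. The process satisfies
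\begin{equation}\label{srbm}
Z(t)=Z(0)+\theta t+W(t)+\sum_i R^iY_i(t)\in S,\qquad t\ge0.
\end{equation}
Here $W$ is a driftless Brownian motion with covariance $\Gamma$, and $Y_i$ is continuous and nondecreasing, starts at $0$, and grows only when $Z\in F_i$. A solution of \eqref{srbm} with $W\equiv0$ is a \emph{fluid path}.

A square matrix $M$ is an $\mathcal S$-matrix if $Mu>0$ for some $u>0$. We assume throughout the condition of Dai and Williams (1995):
\begin{equation}\label{DW}
\begin{gathered}
\text{for each $z\in\partial S$, with $I=\{i:z\in F_i\}$, the matrix}\\
\text{$(n_i\cdot R^j)_{i,j\in I}$ and its transpose are $\mathcal S$-matrices.}
\end{gathered}
\end{equation}
In the octant this is the usual completely-$\mathcal S$ condition. Appendix~\ref{appA} lists the consequences that we use. Let $\tau_A$ be the hitting time of $A$. We call $Z$ \emph{recurrent} if $\tau_A<\infty$ almost surely for every starting state and every open neighborhood $A$ of the origin, and \emph{transient} otherwise. A recurrent SRBM is \emph{positive recurrent} if all these times have finite mean, and \emph{null recurrent} otherwise.

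In two dimensions the three classes were determined by Williams (1985) for $\theta=0$ and by Hobson and Rogers (1993) for $\theta\ne0$. In an orthant, Dupuis and Williams (1994) proved that $Z$ is positive recurrent if all fluid paths tend to the origin. For the octant, El Kharroubi, Ben Tahar and Yaacoubi (2000, 2002) found explicit sufficient conditions; see also Dai and Harrison (2012). Bramson, Dai and Harrison (2010) proved that those conditions are necessary, so that the fluid criterion is exact in the octant. For some of the remaining data they proved transience, and for the rest they proved only that positive recurrence fails. Bramson (2011) showed that the fluid criterion is not necessary in the six-dimensional orthant. For general polyhedral cones, Atar, Budhiraja and Dupuis (2001) and Sarantsev (2017) gave sufficient conditions. We know of no earlier necessary and sufficient condition under \eqref{DW} for cones in $\R^3$ with more than three faces.

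Theorem~\ref{th1} below gives such a condition for every $m$ and all data. Theorem~\ref{th2} completes the classification for every $m$ and every $\theta\ne0$. We do not decide between null recurrence and transience when $\theta=0$, and we do not treat higher dimensions.

Several ingredients have precedents. Reducing a three-dimensional process to velocities on faces goes back to Malyshev and Menshikov; see Fayolle, Malyshev and Menshikov (1995). The exponent $\alpha$ and its harmonic functions are those of Varadhan and Williams (1985). Their link with moments of passage times appears in Spitzer (1958) and Menshikov and Williams (1996). Critical spirals are handled by the method of Lamperti (1960, 1963), which MacPhee and Menshikov (2003) applied to critical random walks on two-dimensional complexes. Most of our work goes into faces on which the fluid velocity vanishes or is parallel to an edge, and into joining faces of different kinds.

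Sections~\ref{s2} and \ref{s3} define the quantities in the criteria. Section~\ref{s4} states the theorems and gives examples. Section~\ref{s5} develops the Lyapunov tools, and Sections~\ref{s6} through \ref{s8} prove the theorems. Technical lemmas are proved in the appendices.

\section{Fluid velocities and projection along the drift}\label{s2}

Unless stated otherwise, we assume $\theta\notin S$. Call $F_i$ \emph{active} if $n_i\cdot\theta<0$. After rescaling, $n_i\cdot R^i=1$ for all faces and $n_i\cdot\theta=-1$ for active faces. The fluid velocity on an active face is then $\theta+R^i$.

Choose a linear map $\Pi:\R^3\to\R^2$ with $\Pi\theta=0$ and $\Pi\Gamma\Pi'=I$. The process $X=\Pi Z$ satisfies
\[
X(t)=X(0)+B(t)+\sum_iV_iY_i(t),\qquad V_i=\Pi R^i,
\]
where $B$ is a standard planar Brownian motion. All lengths and angles are measured in this plane, which has polar coordinates $(r,\varphi)$. We write $x\times y=x_1y_2-x_2y_1$.

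A point moving in direction $\theta$ leaves $S$ through an active face. Hence $\Pi$ maps the union of the active faces bijectively onto $D=\Pi S$. If all faces are active, $D$ is the plane. Otherwise $D$ is a wedge of angle at most $\pi$, whose boundary rays we call \emph{walls}. Each wall is the image of an edge between an active face $F_i$ and an inactive face $F_j$, and we call $V_j$ its \emph{wall vector}.

\begin{lemma}\label{wall}
With this notation, let $w$ be a nonzero linear function that vanishes on the wall and is nonnegative on $D$. Put $a=n_i\cdot R^j$ and $b=n_j\cdot R^i$. Then either $w(V_j)>0$, or else $w(V_i)>0$ and $ab<1$.
\end{lemma}

\begin{proof}
Let $\theta_j=n_j\cdot\theta\ge0$. Up to a positive factor, $w(\Pi z)=(n_j+\theta_jn_i)\cdot z$. Thus $w(V_j)=1+\theta_ja$ and $w(V_i)=b+\theta_j$. If $w(V_j)\le0$, then $a<0$. Now \eqref{DW} gives $ab<1$, so $b>1/a\ge-\theta_j$.
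\end{proof}

The images $\Pi F_i$ of the active faces tile $D$, and we give $\Pi F_i$ the velocity $V=V_i$. We make two adjustments. Adjacent tiles with $V=0$ are merged. If $V\neq0$ and the line $\R V$ meets the interior of a tile, the tile is cut in two along that line. The resulting pieces are the \emph{sectors}. A \emph{ray} always means a boundary ray of a sector, directed away from the origin.

\begin{definition}
A sector is \emph{still} if $V=0$ and \emph{moving} otherwise. Inside a moving sector $x\times V$ has constant sign, so the flow turns from the \emph{first} ray of the sector toward its \emph{last} ray. The sector is \emph{rising} if $V$ points along its last ray, \emph{falling} if $-V$ points along its first ray, and \emph{transversal} otherwise.
\end{definition}

\begin{definition}
A \emph{core} is a still sector, or a ray that bounds no still sector. Let $\xi\ge0$ be its opening angle. A side of a core is an \emph{entrance} if it is a wall or if the sector on that side turns toward the core. Otherwise it is an \emph{exit}. The angle of an entrance is the angle between its ray and the wall vector or the velocity of that sector. The angle of an exit is $\pi$. If the two sides have angles $\omega$ and $\omega'$, the \emph{exponent} of the core is
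\[
\alpha=\frac{\omega+\omega'-\pi}{\xi}\qquad\text{when }\xi>0 .
\]
When $\xi=0$ and there is an exit, $\alpha=\infty$. When $\xi=0$ and there are two entrances, $\alpha$ is $\infty$, $1$ or $-\infty$ according as $\omega+\omega'$ is greater than, equal to or less than $\pi$. If the whole plane is still, $\alpha=0$.
\end{definition}

By Lemma~\ref{wall}, a wall vector points strictly into $D$ whenever its angle matters here. All entrance angles that matter therefore lie in $[0,\pi)$, and the value $0$ occurs exactly for rising sectors.

\section{Data that circulate}\label{s3}

The data \emph{circulate} if $D$ is the plane, some sector is moving, and all moving sectors turn the same way. We take that way to be counterclockwise. Each still sector then has one entrance, of angle $\omega$, and exponent $\omega/\xi$. We attach three quantities to such data.

Let $\omega_0$ and $\omega_1$ be the angles that $V$ makes with the first and last rays of a moving sector. If no sector is rising and every core has $\alpha>p>0$, put
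\begin{equation}\label{beta}
\beta(p)=\prod_{\text{moving}}\frac{\sin\omega_0}{\sin\omega_1}\ \prod_{\text{still}}\Bigl(\frac{\sin\omega}{\sin(\omega-p\xi)}\Bigr)^{1/p}.
\end{equation}
For three transversal sectors this is the single-cycle gain of Bramson, Dai and Harrison (2010).

The second quantity follows $t=\log r$ through one turn. Roughly, a rising sector squares the radius and a falling sector takes its square root. Let $G$ be a standard normal variable. For a moving sector with opening $\xi$ and speed $v=|V|$, put $\kappa=\log(v\sin^2\xi)-\E\log G^2$. For a falling sector, put $\zeta=\pi\sqrt{v_-/v}$ if its first ray is the last ray of a rising sector of speed $v_-$, and $\zeta=0$ otherwise. For a sector $F$ define
\begin{equation}\label{TF}
T_F(t)=\begin{cases}
t+\log(\sin\omega_0/\sin\omega_1),&F\text{ transversal},\\
2t+\kappa,&F\text{ rising},\\
(t-\kappa+\zeta)/2,&F\text{ falling},\\
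t+\xi\cot\omega,&F\text{ still, }\omega>0.
\end{cases}
\end{equation}
Let $T$ be the composition of these maps, applied in the order of the flow through one turn. It is affine, and the sign of $T(t)-t$ for large $t$ does not depend on where the turn begins.

The third quantity concerns \emph{critical spirals}, by which we mean circulating data with all sectors transversal and $\beta=1$. The planar flow is then periodic. There is a continuous function $\rho$, positive off the origin and linear on each sector, with $V\cdot\nabla\rho=0$. Let $t_F$ be the time that the flow takes to traverse the side of the polygon $\{\rho=1\}$ in $F$. The \emph{kink} of a function on a ray is the sum of its two normal derivatives pointing away from the ray. Let $k_e$ be the kink of $\rho$ on the ray $e$.

Let $w$ be the signed distance from the line of $e$, increasing along the flow. Consider the SRBM in the dihedral wedge obtained by keeping only the two faces that meet over $e$. Modulo the direction of the edge, this is a two-dimensional SRBM. Start it on the boundary at a given $w$, and let $U_e(w)$ be the expected total local time $L(\infty)$ of $w(X)$ at $0$. Local time is normalized by $d|w|=\operatorname{sgn}(w)\,dw+dL$.

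\begin{lemma}\label{lambda}
There is a constant $\lambda_e\ge0$ such that $U_e(w)-\lambda_e1_{\{w<0\}}=O((1+|w|)^{-k})$ for every $k$.
\end{lemma}

The proof is in Appendix~\ref{appC}. For a critical spiral we set
\begin{equation}\label{delta}
\delta=1+\frac{\sum_ek_e\lambda_e}{\sum_Ft_F\,|\nabla(\rho|_F)|^2}.
\end{equation}

\section{Summary of results}\label{s4}

\begin{theorem}\label{th1}
$Z$ is positive recurrent if and only if $\theta\notin S$ and all of the following hold:
\begin{enumerate}
\item[(a)] no sector is rising;
\item[(b)] every core has $\alpha>2$;
\item[(c)] if the data circulate, then either $\beta(2)<1$, or they form a critical spiral with $\delta<0$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th2}
Let $\theta\neq0$. Then $Z$ is transient if and only if $\theta\in S$ or one of the following holds:
\begin{enumerate}
\item[(a)] some core has $\alpha<0$;
\item[(b)] the last ray of a rising sector bounds a still sector;
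\item[(c)] the data circulate, \textup{(b)} fails, and $T(t)>t$ for all large $t$;
\item[(d)] the data form a critical spiral with $\delta>2$.
\end{enumerate}
\end{theorem}

All other data with $\theta\ne0$ give null recurrence. The constants $\lambda_e$, which are needed only for critical spirals, are the only quantities not given in closed form. If the polygon $\{\rho=1\}$ is convex, as it must be when $m=3$, then $\delta\ge1$.

In Examples~\ref{ex1}, \ref{ex2} and \ref{ex3} we take $\theta=(0,0,-1)$. All their reflection vectors lie in the interior of $S$, so \eqref{DW} holds.

\begin{example}[Positive recurrence depends on $\Gamma$]\label{ex1}
Let $S=\{z_3\ge\max(|z_1|,|z_2|)\}$. Reflect along $(0,0,1)$ on the face $z_3=z_1$, along $(-2,\mp1,3)$ on $z_3=\pm z_2$, and along $(1,0,3)$ on $z_3=-z_1$. In the coordinates $(z_1,z_2)$, the right sector is still and has two exits. The top and bottom sectors are transversal, and the left tile is cut into two falling sectors. The rays through $(-1,\pm1)$ have two entrances and $\alpha=\infty$, because $(-2,\mp1)+3(1,0)$ points inward along them. The only remaining condition is $\xi<\pi/2$ for the still sector. So $Z$ is positive recurrent if $\Gamma_{22}>\Gamma_{11}$, and null recurrent otherwise. Every point of the face $z_3=z_1$ is a constant fluid path. As in Bramson (2011), the mechanism is that Brownian motion leaves a narrow cone in finite mean time.
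\end{example}

\begin{example}[A divergent fluid path]\label{ex2}
Replace the face $z_3=z_1$ of Example~\ref{ex1} by the two faces $z_3=(z_1\pm z_2)/2$, with reflection along $(1,\pm2,3)$. The new sectors are transversal and turn away from their common ray. Every core now has $\alpha=\infty$, and the data do not circulate. So $Z$ is positive recurrent for every $\Gamma$. Pushing at rate $1/5$ along both new vectors gives the divergent fluid path $z(t)=(2,0,1)t/5$. Both properties survive small changes of the data.
\end{example}

\begin{example}[A positive recurrent critical spiral]\label{ex3}
Let $P_1,\dots,P_4$ be $(1,0)$, $(1,1)$, $(-1,0)$, $(3,-1)$, indexed cyclically. Give the sector between $P_i$ and $P_{i+1}$ the velocity $V_i=P_{i+1}-P_i$, except that $V_1=(0,\eta)$. Let $N(x)=\max_ia_i\cdot x$ be the gauge of the convex polygon with vertices $P_i/|P_i|$, with $N=a_i\cdot x$ on the $i$th sector. Take
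\[
S=\{z_3\ge\eps N(z_1,z_2)\},\qquad R^i=(V_i,1+\eps a_i\cdot V_i),\qquad \Gamma=\operatorname{diag}(1,1,\eps^2).
\]
This is a critical spiral. Appendix~\ref{appC} shows that $\delta<0$ if first $\eta>0$ and then $\eps>0$ are chosen small.
\end{example}

\begin{example}[The octant]
Let $S=\R^3_+$ and $\theta=(-1,-1,-1)$, with $R^1=(1,0,1)$, $R^2=(2,1,1)$ and $R^3=(0,2,1)$. The data circulate through the faces $F_2,F_3,F_1$, which are rising, transversal and falling. From \eqref{TF},
\[
T(t)-t=\tfrac12\log\frac{\Gamma_{11}-2\Gamma_{13}+\Gamma_{33}}{\Gamma_{22}-2\Gamma_{23}+\Gamma_{33}} .
\]
So $Z$ is transient if $\Gamma_{11}-2\Gamma_{13}>\Gamma_{22}-2\Gamma_{23}$, and null recurrent otherwise.
\end{example}

\section{The boundary chain and its supersolutions}\label{s5}

Let $h(z)$ be the minimum of $n_i\cdot z$ over the active faces, and let
\[
\sigma=\inf\{t\ge1:h(Z(t))=0\}.
\]
Start $Z$ on an active face, and let $0=\sigma_0<\sigma_1<\cdots$ be the iterates of $\sigma$. Then $X_n=X(\sigma_n)$ is a Markov chain on $D$. We write
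\[
\cA f(x)=\E_xf(X_1)-f(x),\qquad \cL f=\tfrac12\Delta f+V\cdot\nabla f,\qquad |Y|=\textstyle\sum_iY_i .
\]
All functions below, and the derivatives that we use, are polynomially bounded. Inequalities between functions are asserted for large $r=|x|$. The letters $c,C$ denote positive constants, and $O(r^{-\infty})$ means $O(r^{-k})$ for every $k$. The next two lemmas are proved in Appendix~\ref{appB}.

\begin{lemma}\label{mom}
\textup{(a)} For each $h_0$, every moment of $\sigma+|Y(\sigma)|+\sup_{t\le\sigma}|Z(t)-Z(0)|$ is bounded over starting states with $h\le h_0$.

\textup{(b)} If $A$ is open and meets $S$, then $\P_z(\tau_A\le2)$ is bounded away from $0$ on compact sets.
\end{lemma}

\begin{lemma}\label{crit}
\textup{(a)} If $f\ge0$ and $\cA f\le-c$, then $Z$ is positive recurrent.

\textup{(b)} If $f\to\infty$ and $\cA f\le0$, then $Z$ is recurrent.

\textup{(c)} If $f>0$ is bounded away from $0$ on bounded sets, $\inf f=0$ and $\cA f\le0$, then $Z$ is transient.

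\textup{(d)} Let $H,K\ge0$, with $H-K$ unbounded above and $\cA K\le\min(0,\cA H)$ on $\{H>K\}$. Suppose either that $K=0$ and $H$ is Lipschitz, or that some $\rho\asymp1+r$ satisfies $\cA\rho\le C/r$ on $\{H>K\}$ and
\[
|\rho(x)-\rho(y)|+\frac{|H(x)-H(y)|}{1+|x|+|y|}\le C(1+|x-y|).
\]
Then $Z$ is not positive recurrent.
\end{lemma}

Fix $\gamma=1/40$. Let $d(x)$ be the distance from $x$ to the nearest ray, and let $O_x=\{y\in D:|y-x|\le r^\gamma/2\}$. By Lemma~\ref{mom}, values of $f$ outside $O_x$ affect $\cA f(x)$ only by $O(r^{-\infty})$. We may therefore work with functions defined only far out in a subcone of $D$.

Call $f$ \emph{piecewise smooth} if it is continuous and is $C^3$ on each closed sector. Its \emph{pushes} are the values of $V\cdot\nabla f$ in each sector and, within $2r^\gamma$ of a wall, its derivatives along the wall vector. Let $a_1$, $a_2$ and $a_3\ge0$ be upper bounds on $O_x$ for $\frac12\Delta f$, the pushes and the kinks. Then
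\begin{equation}\label{ito}
\cA f(x)\le a_1\E_x\sigma+a_2\E_x|Y(\sigma)|+Ca_3+O(r^{-\infty}).
\end{equation}
To see this, stop $Z$ when it has moved a distance $cr^\gamma$, with $c$ small. Until then $X$ stays in $O_x$, and an inactive face can be reached only if $x$ is within $r^\gamma$ of its wall. Now apply the It\^o--Tanaka formula. There is no ambiguity on rays, since $Y$ does not grow on edges of $S$, and $V$ is tangent to the rays created by cutting. The mean local time is bounded by Lemma~\ref{mom}.

If $Z(0)$ lies on the active face $F_i$, then
\begin{equation}\label{wald}
0\le\E\, n_i\cdot Z(\sigma)=-\E\sigma+\sum_j(n_i\cdot R^j)\,\E Y_j(\sigma).
\end{equation}
So both expectations in \eqref{ito} lie in $[c,C]$. If $d(x)>r^\gamma$ in a moving sector, only $F_i$ is reached before the stopping, and \eqref{wald} gives $\E Y_i(\sigma)=\E\sigma+O(r^{-\infty})$. Hence, in every sector,
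\begin{equation}\label{bulk}
\cA f(x)\le\Bigl(\sup_{O_x}\tfrac12\Delta f+\sup_{O_x}V\cdot\nabla f\Bigr)\E_x\sigma+O(r^{-\infty})\qquad\text{if }d(x)>r^\gamma .
\end{equation}

Errors near the rays will be removed by correctors. A ray has \emph{order} $0$ if the velocity of an adjacent sector points strictly away from it. Failing that, it has order $\frac12$ if an adjacent sector has nonzero velocity parallel to it. Failing both, it has order $1$ if an adjacent sector is still. The remaining rays are \emph{attracting}. Define
\[
\mu=r^{-2}\ \text{ in still sectors},\qquad
\mu=\frac1{r+|x\times V|^2}+\frac{|x\times V|}{r^2}\ \text{ in moving sectors}.
\]
In a moving sector $cr^{-4/3}\le\mu\le C/r$. Moreover $\mu\asymp1/r$ where $|x\times V|\ge cr$ and where $|x\times V|\le C\sqrt r$.

\begin{lemma}\label{corr}
Let $e$ be a ray of order $b$, and let $a\in\R$. There is a function $j=O(r^{a+b+3\gamma})$, supported in an arbitrarily thin cone about $e$, such that $\cA j\le-r^a$ within distance $r^\gamma$ of $e$, and $\cA j\le Cr^{a+b+3\gamma}\mu$ elsewhere.
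\end{lemma}

\begin{proof}
Use Cartesian coordinates $s$ along $e$ and $w$ across it, with $w>0$ in a sector that determines the order. Let $\Lambda$ be smooth, zero on $(-\infty,-3]$ and convex on $(-\infty,3]$, with $\Lambda''>0$ on $[-2,2]$. If $b>0$, let $\Lambda$ be affine on $[3,\infty)$. If $b=0$, let $\Lambda'>0$ on $[-2,\infty)$ and $\Lambda(y)=C-1/y$ for large $y$. Let $\chi\ge0$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Put
\[
j=-s^{a+3\gamma}\Lambda(w/s^\gamma)\,\chi(w/l),
\]
where $l=\sqrt s$ if $b=\frac12$, and $l$ is a small multiple of $s$ otherwise. Call $e$ repelling if every adjacent sector points strictly away from it. In that case replace $w$ by $|w|$.

First let $|w|\le r^\gamma$. If $e$ is not repelling, all relevant velocities and wall vectors have nonnegative $w$-component, by Lemma~\ref{wall}. So the pushes are at most $Cr^{a+3\gamma-1}$, while $\Delta j\le-cr^{a+\gamma}$, and \eqref{ito} applies.

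If $e$ is repelling, then $\cA|w|\ge c$. Between two sectors this is \eqref{ito} for $-|w|$, and likewise at a wall with $w(V_j)>0$. At any other wall, use the normalization of Lemma~\ref{wall} and equality in \eqref{wald}. Up to $O(r^{-\infty})$ they give
\[
\cA w=w(V_i)\,\E\sigma+\bigl(1-(n_i\cdot R^j)(n_j\cdot R^i)\bigr)\E Y_j(\sigma)\ge c.
\]
Taylor's formula in $(|w|,s)$ now yields $\cA j\le-cr^{a+2\gamma}+O(r^{a+\gamma})$.

For $|w|>r^\gamma$ use \eqref{bulk}. Every term containing an $s$-derivative or a derivative of $\chi$ is $O(r^{a+b+3\gamma}\mu)$. Writing $V_w$ for the $w$-component of $V$, the other terms are
\[
-\tfrac12s^{a+\gamma}\Lambda''\chi\qquad\text{and}\qquad-s^{a+2\gamma}V_w\Lambda'\chi .
\]
Both are nonpositive unless $b=0$ and $w>0$. In that case $V_w>0$ and $|\Lambda''|\le C\Lambda'$. Over $O_x$, the factor $\Lambda'$ varies by a bounded ratio and $\chi$ varies by $O(r^{\gamma-1})$. So the second term dominates the first, up to $O(r^{a+3\gamma-1})$. The two sides of a repelling ray are treated alike.
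\end{proof}

\begin{definition}
A piecewise smooth $f$ on a subcone of $D$ is a \emph{$q$-supersolution} if:
\begin{enumerate}
\item[(S1)] in each sector, $\cL f\le-cr^q\mu$ and $|\nabla\Delta f|+|\nabla(V\cdot\nabla f)|\le Cr^{q-1/4}\mu$;
\item[(S2)] within $2r^\gamma$ of a ray of order $b$, the Laplacian, pushes and kink of $f$ are at most $Cr^{q-b-1/4}$;
\item[(S3)] each attracting ray has an open conic neighborhood on which $\cA f\le-cr^{q-2}$. Condition (S1) may fail on a closed subcone of this neighborhood.
\end{enumerate}
\end{definition}

\begin{lemma}\label{reg}
For each $q$ there is a function $J=O(r^{q-1/8})$ such that, for every $q$-supersolution $f$, the function $\tilde f=f+J$ satisfies $\cA\tilde f\le-cr^{q-2}$ at all large $x$ with $O_x$ in the domain of $f$.
\end{lemma}

\begin{proof}
Let $J$ be the sum of the correctors of Lemma~\ref{corr}, with $a=q-b-\frac14+\gamma$ and disjoint supports. Keep the supports away from the subcones on which (S1) may fail; these can be taken as thin as we wish in every application below. Within $r^\gamma$ of a ray of order $b$, (S2) and \eqref{ito} give $\cA f\le o(r^a)$. Where $d>r^\gamma$ and (S1) holds, \eqref{bulk} gives $\cA f\le-cr^q\mu$, while $\cA J\le Cr^{q-1/4+4\gamma}\mu$. The remaining points are covered by (S3).
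\end{proof}

Call $f$ \emph{tame} if $|\nabla^kf|=O(r^{q+1/4-k})$ in each sector for $0\le k\le3$.

\begin{lemma}\label{glue}
\textup{(a)} A tame function satisfies the second inequality of \textup{(S1)}, and \textup{(S2)} at rays of order $0$ and $\frac12$. It satisfies \textup{(S2)} at a ray of order $1$ if its pushes and kink are nonpositive on the ray itself.

\textup{(b)} Let $f_1\ge f_2$ be tame and satisfy \textup{(S1)} on a cone inside a moving sector. Then they can be glued, with $f_1$ upstream and $f_2$ downstream, into a function satisfying \textup{(S1)}.
\end{lemma}

\begin{proof}
Part (a) follows from the lower bounds on $\mu$ and the mean value theorem. For (b) take $\chi f_1+(1-\chi)f_2$, where $\chi(\varphi)$ decreases smoothly from $1$ to $0$ along the flow. The new terms in $\cL$ are $(f_1-f_2)V\cdot\nabla\chi\le0$ and $O(r^{q-7/4})=o(r^q\mu)$.
\end{proof}

\section{Proof of Theorems \ref{th1} and \ref{th2} for critical spirals}\label{s6}

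For a critical spiral every core has $\alpha=\infty$, and $T(t)=t$. We must show that $Z$ is positive recurrent exactly when $\delta<0$, and transient exactly when $\delta>2$.

Let $g(\varphi)$ solve
\[
V\cdot\nabla g=(\delta-1)|\nabla\rho|^2/(2\rho)
\]
in each sector, and let it jump by $-k_e\lambda_e/2$ when the flow reaches $e$. By \eqref{delta}, $g$ is single-valued. With angular cutoffs $\chi_e$ equal to $1$ near $e$, put
\[
\tilde\rho=\rho+g+\sum_e\tfrac12k_e\chi_e\bigl(U_e(w)-\lambda_e1_{\{w<0\}}\bigr)=\rho+O(1).
\]
Near $e$, this is $\rho+\frac12k_eU_e(w)$ plus a Lipschitz function of $\varphi$. Up to $O(r^{-\infty})$, Tanaka's formula gives $\cA\rho=\frac12k_e\E L(\sigma)$, and the Markov property gives $\cA U_e=-\E L(\sigma)$. Hence $\cA\tilde\rho=O(1/r)$ where $d\le r^\gamma$. Where $d>r^\gamma$, Lemma~\ref{lambda} and \eqref{bulk} give
\begin{align*}
\cA\tilde\rho&=\frac{(\delta-1)|\nabla\rho|^2}{2\rho}\,\E_x\sigma+O(r^{\gamma-2}),\\
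\E_x\bigl(\tilde\rho(X_1)-\tilde\rho(x)\bigr)^2&=|\nabla\rho|^2\,\E_x\sigma+O(1/r).
\end{align*}

Let $f_p=\tilde\rho^{\,p}/p$ for $p\neq0$, and $f_0=\log\tilde\rho$. By Taylor's formula, $\cA f_p=O(r^{p-2})$ everywhere, and
\[
\cA f_p=\tfrac12(p+\delta-2)\,|\nabla\rho|^2\rho^{p-2}\,\E_x\sigma+O(r^{p-3+\gamma})\qquad\text{where }d>r^\gamma.
\]
All rays have order $0$. Let $J_p$ be the sum of their correctors with $a=p-2+\gamma$. Adding $\pm J_p$ gives the drift whichever sign we choose where $d\le r^\gamma$, at a cost $O(r^{p-3+4\gamma})$ elsewhere. Lemma~\ref{crit} now applies as follows.
\begin{itemize}
\item If $\delta<0$, use part (a) with $f_2+J_2$.
\item If $\delta\ge0$, use part (d) with $H=(f_2-f_{3/2}-J_2)^+$, $K=0$ and the function $\tilde\rho$.
\item If $\delta\le2$, use part (b) with $f_0+f_{-1/2}+J_0$.
\item If $\delta>2$, use part (c) with $-f_p+J_p$, where $2-\delta<p<0$.
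\end{itemize}
This settles critical spirals, which we exclude in the next two sections.

\section{Proof of Theorem \ref{th2}}\label{s7}

We begin with the local causes of transience.

\begin{lemma}
If $\theta\in S\setminus\{0\}$, or if \textup{(a)} or \textup{(b)} of Theorem~\ref{th2} holds, then $Z$ is transient.
\end{lemma}

\begin{proof}
Let $\theta\in S\setminus\{0\}$ and $Z(0)=N\theta$. Until $Z$ meets a face not containing $\theta$, Lemma~\ref{inactive} gives $|Z(t)-(N+t)\theta|\le C\sup_{s\le t}|W(s)|$. For any $\eta>0$ and large $N$, with positive probability the right side stays below $\eta(N+t)$ forever. For small $\eta$, the process then meets neither such a face nor the unit ball.

Next let a core $\{0\le\varphi\le\xi\}$ have $\alpha<0$. It has two entrances, with $\omega+\omega'<\pi$. Choose $a$ with $-\cot\omega<a<\cot\omega'$, and let $u=\log r+a\varphi+\eta\varphi^2$. For small $\eta>0$, the function $u$ increases strictly along both entrance vectors near their rays, and $\Delta u=2\eta r^{-2}$. So, for small $\eps$, the function $f=e^{-\eps u}$ is a $(-\eps)$-supersolution near the core, by Lemma~\ref{glue}(a) and \eqref{ito}.

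In case (b), measure $\varphi$ from the common ray into the still sector. Let $f=r^{-1/8}$ in the rising sector near the ray. In the still sector let
\[
f=r^{-1/8}+M(\varphi-\varphi^2),\qquad 0\le\varphi\le\varphi_0<\min(\xi,\tfrac12),
\]
with $M(\varphi_0-\varphi_0^2)>2$. The ray has order $\frac12$, so $f$ is a $(-\frac18)$-supersolution by Lemma~\ref{glue}(a).

In both cases, glue $f+2$ upstream of $f$ in each moving sector involved. Then $\min(\tilde f,1)$, extended by $1$ to the rest of $D$, satisfies Lemma~\ref{crit}(c).
\end{proof}

We now construct the functions behind \eqref{TF}. In a moving sector, $\varphi$ is measured in the direction of turning.

\begin{lemma}\label{blocks}
On each moving sector $F$ there are smooth functions $u_F\asymp\log r$ and $\psi_F=O(1)$ with the following properties.
\begin{enumerate}
\item[(i)] $u_F=\log r$ on the last ray and $u_F=T_F(\log r)$ on the first, and $\psi_F$ is constant on each ray. Outside a thin cone about the ray parallel to $V$, if there is one, $u_F$ is an affine function of $\log|x\times V|$ and $\psi_F=-\varphi$.
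\item[(ii)] $\cL u_F=O(\mu/r)$ and $\cL\psi_F\le-c\mu$.
\item[(iii)] For $g=u_F$ and $g=\psi_F$,
\[
|\nabla g|^2+|\nabla^2g|+|V\cdot\nabla g|=O(\mu),\qquad|\nabla^3g|+|\nabla(V\cdot\nabla g)|=O(r^{-1/2}\mu).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For a transversal sector take $u_F=\log\bigl(|x\times V|/(v\sin\omega_1)\bigr)$ and $\psi_F=-\varphi$.

Otherwise let $s$ and $w\ge0$ be Cartesian coordinates along and across the ray parallel to $V$, and put $y=w\sqrt{v/s}$. In a thin cone about this ray take $\psi_F=-\varphi+\Psi(y)$, and
\begin{align*}
\text{rising:}\quad&u_F=\log s+\E\log(1+y^2/G^2),&&\Psi=-(1+y)^{-2};\\
\text{falling:}\quad&u_F=\log\frac{\sqrt{s/v}}{\sin\xi}+\E\log|y+G|+\zeta\,\P(G>y),&&\Psi=\frac M{20+y+y^2}.
\end{align*}
The constant $M>0$ will be fixed later.

The first $u_F$ is $\E\log(s+vw^2/G^2)$, and $w^2/G^2$ has the law of a Brownian passage time. The second is a function of $w+\sqrt{s/v}\,G$ averaged over $G$. So they solve $\frac12\partial_w^2u\pm v\,\partial_su=0$, with the upper sign in the rising case. Therefore $\cL u_F=\frac12\partial_s^2u_F$. Similarly,
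\[
\cL\Psi(y)=\frac v{2s}(\Psi''\mp y\Psi')+\tfrac12\partial_s^2\Psi(y),\qquad\cL\varphi=\frac{|x\times V|}{r^2},
\]
and differentiation shows that $\Psi''\mp y\Psi'\le-c(1+y)^{-2}$.

All the functions of $y$ above are smooth on $[0,\infty)$. In the rising case this follows from
\begin{equation}\label{mills}
\frac d{dy}\E\log(1+y^2/G^2)=2\int_0^\infty e^{-ty-t^2/2}\,dt .
\end{equation}
For $y\ge1$ we can write $u_F=a\log w+\text{const}+Q(y)$, with $a=2$ in the rising case and $a=1$ in the falling case. The $k$th derivatives of $Q$ and $\Psi$ are $O(y^{-2-k})$.

Put $\ell=(r+w^2)^{1/2}$. It follows, for $g=u_F$ and for $g=\Psi(y)$, that $\nabla^kg=O(\ell^{-k})$ for $1\le k\le3$, and that
\[
\partial_sg=O(\ell^{-2}),\qquad\nabla\partial_sg=O(\ell^{-3}),\qquad\partial_s^2g=O(\ell^{-2}/r).
\]
These bounds give (ii) and (iii) in the thin cone.

Finally, remove $Q$ and $\Psi$ by an angular cutoff in a region where $w\asymp r$. There $\mu\asymp1/r$, and the $k$th derivatives of the removed terms are $O(r^{-1-k})$. So (ii) and (iii) persist. Evaluating at $w=0$ and at $w=r\sin\xi$ gives (i).
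\end{proof}

Assume from now on that (a) and (b) of Theorem~\ref{th2} fail. Consider consecutive sectors with no attracting ray between them. We assemble continuous functions $u$ and $\psi$ on their union, as follows.
\begin{itemize}
\item On a moving sector, $u$ is an increasing affine function of $u_F$, and $\psi=\psi_F+\text{const}$.
\item On a still sector, $u$ is an increasing affine function of $\log r-\varphi\cot\omega$, with $\varphi$ measured from an entrance of angle $\omega$. If there is no entrance we use $\log r$. Here $\psi$ is any smooth function of $\varphi$ whose derivative into the sector is $-1$ at each entrance.
\end{itemize}

\begin{lemma}\label{assemble}
Let $q=-\frac18$, and let $M$ be large.

\textup{(a)} The function $f=u-e^{-\eps(u+\eta\psi)}$ is a $q$-supersolution if first $\eps>0$ and then $\eta>0$ are chosen small.

\textup{(b)} Suppose that the data circulate and that $\psi=\mathrm{const}-\varphi-\varphi^2$ on still sectors. Then, for each $\eta>0$, the function $f=e^{-\eps(u-\eta\psi)}$ is a $q$-supersolution for small $\eps>0$.
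\end{lemma}

\begin{proof}
For $g=u\pm\eta\psi$ and small $\eps$ we have $cr^q\le e^{-\eps g}\le C$, and
\[
\cL e^{-\eps g}=-\eps e^{-\eps g}\bigl(\cL u\pm\eta\cL\psi-\tfrac12\eps|\nabla g|^2\bigr).
\]
In moving sectors (S1) follows from Lemma~\ref{blocks}. In still sectors $\cL u=0$. There the strict sign comes from $|\nabla g|^2\ge c\mu$ in case (a), and from $\cL\psi=-\mu$ in case (b).

It remains to check (S2). As a function of $(u,\psi)$, $f$ has bounded derivatives and increases with $\psi$. By Lemma~\ref{blocks}(iii), $\Delta f$ and $V\cdot\nabla f$ are $O(1/r)$, and $\nabla f=O(r^{-1/2})$. This settles rays of order $0$.

A ray of order $\frac12$ is the first ray of a falling sector, since (a) and (b) of Theorem~\ref{th2} fail. On this ray,
\[
\partial_wu_F=-\zeta\sqrt{v/(2\pi s)},\qquad \partial_w\Psi(y)=-\tfrac M{400}\sqrt{v/s}.
\]
If $\zeta=0$, the kinks of $\pm u$ and of $\psi$ are at most $C/r$. If the ray is a wall, then $\partial_wu=O(r^{\gamma-1})$ and $\partial_w\psi<0$ within $2r^\gamma$ of it. The wall pushes are then at most $Cr^{\gamma-1}$, by Lemma~\ref{wall}.

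If $\zeta>0$, the other side is rising, and continuity gives its function the relative multiplier $\frac12$. By \eqref{mills}, that side contributes $\sqrt{\pi v_-/(2s)}$ to the kink. So the choice $\zeta=\pi\sqrt{v_-/v}$ makes the kink of $u$ vanish. The kink of $\psi$ is negative for large $M$. In all cases the bound $Cr^{-7/8}$ required by (S2) holds.

A ray of order $1$ is an entrance of a still sector, and $f$ is tame near it. On the ray, $\psi$ has no kink and has nonpositive pushes. At the entrance used to define $u$, the kink and pushes of $u$ vanish. A second entrance occurs only in case (a), where $f$ increases with $u$. There the derivative of $\log r-\varphi\cot\omega$ along the entrance vector has the sign of $\sin(\omega+\omega')$, which is nonpositive since $\alpha\ge0$. So the kink and pushes of $u$ are nonpositive, and Lemma~\ref{glue}(a) applies.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{th2}]
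Suppose first that the data circulate. Start with $u=u_F$ on a moving sector $F$, and continue $u$ and $\psi$ against the flow through one turn. We obtain two versions on $F$. The upstream version of $u$ is $u_F$, and the downstream version is $T(u_F)$.

If $T(t)>t$ for large $t$, then $T(u_F)\ge u_F+c$. For small $\eta$, the function in Lemma~\ref{assemble}(b) is larger in its upstream version. Lemmas~\ref{glue}(b), \ref{reg} and \ref{crit}(c) give transience.

If $T(t)<t$ for large $t$, the function in Lemma~\ref{assemble}(a) is larger in its upstream version. We get recurrence in the same way from Lemma~\ref{crit}(b).

If $T(t)\equiv t$, then $u$ is single-valued, and we make $\psi$ single-valued too. If there is a still sector, we use the free choice of $\psi$ there. If not, some sector is rising or falling, because critical spirals are excluded. In that sector, add to $\psi$ a smooth function of $y$ that varies only on a compact subinterval of $(0,\infty)$ where $\partial_wu_F\neq0$. On that interval $|\nabla(u+\eta\psi)|^2\ge c\mu$ for small $\eta$, and $\cL\psi=O(\mu)$. So the proof of Lemma~\ref{assemble}(a) still applies, and $Z$ is recurrent.

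Now suppose that the data do not circulate. For each core other than an attracting ray, Lemma~\ref{assemble}(a) gives a $q$-supersolution comparable to $\log r$ on the core and inside its neighboring sectors.

At an attracting ray we have $\omega+\omega'\ge\pi$. So there is a linear function $s$, positive on the ray, that does not increase along either entrance vector. Let $w$ be the signed distance from the ray, and take $f=\log s+(w/s)^4$ on a thin cone. Then
\[
\Delta f\le-cr^{-2}+Cw^2r^{-4},\qquad V\cdot\nabla f\le-c|w|^3r^{-4},
\]
and any wall push is at most $Cr^{3\gamma-4}$. Thus (S3) holds by \eqref{ito}, and (S1) holds outside any thinner cone.

The moving sectors are the edges of a directed graph on the cores, and this graph has no directed cycle. We can therefore multiply the local functions by positive constants so that, on a cone inside each moving sector, the upstream function is the larger. Glue them by Lemma~\ref{glue}(b). Lemmas~\ref{reg} and \ref{crit}(b) show that $Z$ is recurrent.
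\end{proof}

\section{Proof of Theorem \ref{th1}}\label{s8}

By \eqref{DW} at the origin, some positive combination $n$ of the $n_i$ has $n\cdot R^j>0$ for all $j$. If $\theta\in S$, then $n\cdot Z$ dominates a driftless Brownian motion, so $Z$ is not positive recurrent. The same conclusion holds if the whole plane is still, for then $X$ is a Brownian motion. We exclude both cases.

\begin{lemma}\label{lip}
If some sector is rising, or some core has $\xi=0$ and $\alpha\le2$, then $Z$ is not positive recurrent.
\end{lemma}

\begin{proof}
For a rising sector, use the coordinates $(s,w)$ of Lemma~\ref{blocks}. Put
\[
f=w^+-\log(1+w^+),\qquad g=(w^+)^4/s^3 .
\]
Let $H=(f-1-Mg)^+$ near the last ray and $H=0$ elsewhere. For large $M$, this function is Lipschitz, unbounded and supported in a thin cone. Let $H(x)>0$, so that $w\ge1$. The function $f$ is convex, and its pushes are nonnegative by Lemma~\ref{wall}. By \eqref{osc}, $w(X)$ stays within $\frac12$ of its initial value for a fixed time with probability at least $\frac12$. So It\^o's formula gives $\cA f\ge c(1+w)^{-2}$.

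Next, $\Delta g=O(w^2/r^3)$ and $V\cdot\nabla g\le-c(w^+/r)^4$, and wall pushes are $O(r^{3\gamma-3})$. By \eqref{ito}, $\cA g\le o((1+w)^{-2})$ if $w\le r^{2/3}$, and $\cA g\le0$ otherwise. Lemma~\ref{crit}(d) applies with $K=0$.

For a core with $\xi=0$, the case $\alpha=-\infty$ is covered by Theorem~\ref{th2}. If $\alpha=1$, some linear $s$ is positive on the ray and vanishes on both entrance vectors. Take $H=(s-\log s-Mw^4/s^3)^+$ near the ray. Here $\cA(s-\log s)\ge cr^{-2}$ and $V\cdot\nabla(w^4/s^3)\le-c|w|^3/r^3$. So $\cA(w^4/s^3)$ is at most $o(r^{-2})$ if $|w|\le r^{1/3}$, and is nonpositive otherwise. Lemma~\ref{crit}(d) applies again.
\end{proof}

Assume from now on that no sector is rising, and measure $\varphi$ counterclockwise. For $p>0$ and a piecewise smooth $\vartheta(\varphi)\in(0,\pi)$, possibly with jumps on rays, let
\[
f_{p,\vartheta}=r^p\exp\Bigl(-p\int^\varphi\cot\vartheta\Bigr).
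\]
Write $f$ for this function. If $V$ makes the angle $\omega$ with $x$, then
\begin{equation}\label{prufer}
\Delta f=\frac{pf}{r^2}\,\frac{p+\vartheta'}{\sin^2\vartheta},\qquad
V\cdot\nabla f=\frac{pf|V|}{r}\,\frac{\sin(\vartheta\mp\omega)}{\sin\vartheta},
\end{equation}
with the upper sign when $V$ turns counterclockwise. So a push is negative if $\vartheta<\omega$ in the counterclockwise case, and if $\vartheta>\pi-\omega$ in the clockwise case. This can be arranged on every closed moving sector, because $\omega>0$ there. There is no kink where $\vartheta$ is continuous.

For circulating data, let $\vartheta_p$ be the angle between $x$ and $V$ on moving sectors. On a still sector let $\vartheta_p=\omega-p\varphi$, with $\varphi$ measured from the entrance. By \eqref{beta},
\begin{equation}\label{logbeta}
\log\beta(p)=\oint\cot\vartheta_p\,d\varphi .
\end{equation}
In particular, $\beta$ is strictly increasing if there is a still sector.

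\begin{lemma}\label{hom}
Let $p>0$. A positive $p$-supersolution, homogeneous of degree $p$, exists
\begin{enumerate}
\item[(a)] on any core with $\alpha>p$, together with the inside of its neighboring sectors;
\item[(b)] on the whole plane, if the data circulate, every core has $\alpha>p$, and $\beta(p)<1$.
\end{enumerate}
\textup{(}In \textup{(a)}, a sector that neighbors the core on both sides is counted twice.\textup{)}
\end{lemma}

\begin{proof}
We use \eqref{prufer} and Lemma~\ref{glue}(a). Rays at exits have order $0$ or $\frac12$, so $\vartheta$ may jump there.

(a) If $\xi>0$, the inequality $\alpha>p$ lets us choose $\vartheta$ affine on the core, with $\vartheta(0)<\omega$, $\vartheta(\xi)>\pi-\omega'$ and $\vartheta'<-p$. At an attracting ray choose a constant $\vartheta\in(\pi-\omega',\omega)$ nearby; then (S3) follows from \eqref{ito}. In every case, extend $\vartheta$ to the neighboring sectors with negative pushes, continuously at the entrances of a still sector.

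(b) Take $\vartheta=\vartheta_{p+\eta}-\eta$. For small $\eta>0$, \eqref{logbeta} and monotone convergence give $\oint\cot\vartheta<0$. So $f_{p,\vartheta}$ has grown after one turn along the flow, and Lemma~\ref{glue}(b) closes it up.
\end{proof}

\begin{proof}[Sufficiency in Theorem~\ref{th1}]
Take $p=2$. For circulating data use Lemma~\ref{hom}(b). Otherwise scale and glue the functions of Lemma~\ref{hom}(a) as at the end of Section~\ref{s7}. Lemma~\ref{reg} gives $\tilde f\ge0$ with $\cA\tilde f\le-c$, and Lemma~\ref{crit}(a) applies.
\end{proof}

\begin{proof}[Necessity in Theorem~\ref{th1}]
By Lemma~\ref{lip}, three cases remain.

\emph{A still sector with $\alpha\le0$.} Both sides are entrances. Let $\vartheta$ be affine, with $\vartheta(0)=\omega+\eta$ and $\vartheta(\xi)=\pi-\omega'-\eta$. For small $\eta>0$ we have $\vartheta'>-1$. Near the core, $f=f_{1,\vartheta}$ then has $\Delta f\ge c/r$, and its pushes along the entrance vectors are at least $c$. In each moving neighbor subtract $M|x\times V|\chi(\varphi)$, where $\chi$ vanishes near the core and increases away from it. This does not decrease the pushes, and for large $M$ it makes $f$ negative at the ends of the neighborhood. By \eqref{ito} and \eqref{bulk}, Lemma~\ref{crit}(d) applies with $H=f^+$ and $K=0$.

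\emph{A still sector with $0<\alpha\le2$.} Let $H=r^\alpha\sin(\omega-\alpha\varphi)$ on the core. It is harmonic, vanishes at exits, and has zero derivative along the entrance vectors. Extend it by $0$ across exits. Across an entrance that is not a wall, extend it as a multiple of $|x\times V|^\alpha$, and then cut it off by a factor $\chi(\varphi)$ that decreases away from the core.

Choose $q\in(0,\alpha)$ with $q\ge\alpha-\frac14$, and let $K$ be the function of degree $q$ from Lemma~\ref{hom}(a). By Lemma~\ref{glue}, both $K$ and $K-H$ are $q$-supersolutions. So $\cA\tilde K\le\min(0,\cA H)$ on the support of $H$, and $H-\tilde K$ is unbounded above.

Let $\rho=f_{1,\vartheta}$, with $\vartheta$ smooth and chosen so that the pushes along the entrance vectors are negative on the support of $H$. Near an exit we may also make the pushes negative. This is possible because $\vartheta$ is unconstrained inside the core. Extend $\rho$ smoothly to $D$. Then $\cA\rho\le C/r$ on the support of $H$ by \eqref{ito}, and Lemma~\ref{crit}(d) applies.

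\emph{Circulating data with all $\alpha>2$ and $\beta(2)\ge1$.} No sector is falling, since $\beta(2)>0$. If no sector is still, then $T(t)-t=\log\beta>0$, and $Z$ is transient. So suppose there is a still sector. Choose a smooth $\vartheta$ with negative pushes on all moving sectors, and adjust it inside a still sector so that $\oint\cot\vartheta=0$. Then $\rho=f_{1,\vartheta}$ is single-valued and $\cA\rho\le C/r$.

If $\beta(2)=1$, then $H=f_{2,\vartheta_2}$ is single-valued. It is harmonic in still sectors, has zero pushes, and has no kink at entrances of still sectors. Since $\beta(7/4)<1$, Lemma~\ref{hom}(b) gives a function $K$ of degree $q=7/4$. Again $K$ and $K-H$ are $q$-supersolutions, and Lemma~\ref{crit}(d) applies to $H$ and $\tilde K$.

If $\beta(2)>1$, start from $\vartheta=\vartheta_{2-\eta}+\eta$, which has $\oint\cot\vartheta>0$ for small $\eta>0$. Remove its jumps by raising it on short intervals, just before each upward jump and just after each downward jump. This can be done with $\vartheta'>-2$ on a neighborhood of the still sectors. Then raise $\vartheta$ inside a moving sector until $\oint\cot\vartheta=0$. The function $H=f_{2,\vartheta}$ has no kinks. It satisfies $\Delta H\ge c$ near the still sectors and $V\cdot\nabla H\ge cr$ on the moving sectors. So $\cA H\ge0$ by \eqref{ito}, and Lemma~\ref{crit}(d) applies with $K=0$.
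\end{proof}

\appendix

\section{SRBMs in polyhedral cones}\label{appA}

We use the weak formulation, in which $Z$ and $Y$ are adapted to a filtration for which $W$ is a Brownian motion. Under \eqref{DW}, Dai and Williams (1995, Theorem 1.3 and Section 4) prove the following.
\begin{enumerate}
\item The SRBM exists from each starting state, is unique in law, and is strong Markov. By the usual localization, it agrees in law with the SRBM in a dihedral wedge until it meets a third face.
\item The oscillation inequality (their Lemma 4.3) holds:
\begin{equation}\label{osc}
\operatorname{Osc}(Y,[s,t])+\operatorname{Osc}(Z,[s,t])\le C\bigl(t-s+\operatorname{Osc}(W,[s,t])\bigr).
\end{equation}
\item Almost surely, $dY$ gives no mass to the times at which $Z$ lies on two faces. For orthants this is due to Reiman and Williams (1988).
\end{enumerate}

\begin{lemma}\label{inactive}
Suppose that during $[0,t]$ the process meets at most one face, or only two adjacent faces, and that $n_j\cdot\theta\ge0$ for these faces. Then $|Y(t)|\le C\sup_{s\le t}|W(s)|$.
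\end{lemma}

\begin{proof}
Write $W^*$ for the supremum. For one face, use the one-dimensional Skorokhod formula. For two faces, put $z_j=n_j\cdot Z$ for $j=1,2$. On an interval where $z_1>0$, that formula shows that $Y_2$ grows by at most $CW^*$. Hence $z_1$ falls by at most $C_1W^*$ there, and the same holds with the indices exchanged. Once $\max(z_1,z_2)\ge2C_1W^*$, the larger coordinate therefore never vanishes, and $Y$ grows by at most a further $CW^*$. Before that time, \eqref{DW} provides a positive combination of $z_1$ and $z_2$ that is at least $c|Y|-CW^*$. So $|Y|\le CW^*$ then as well.
\end{proof}

\section{Proofs of Lemmas \ref{mom} and \ref{crit}}\label{appB}

\begin{proof}[Proof of Lemma~\ref{mom}]
By Tanaka's formula and \eqref{osc}, the local time of $n_i\cdot Z$ at any level during $[0,1]$ has bounded mean. So the mean time in $[0,1]$ during which some $n_i\cdot Z<\eta$ is at most $C\eta$. Fix $\eta$ small. From any $z$, with probability at least $\frac12$, the process reaches by time $1$ a point $z'$ with $|z'-z|\le C$ and all $n_i\cdot z'\ge\eta$. From there it is a Brownian motion until it meets the boundary. It thus follows any segment of bounded length, within a given tolerance, with probability bounded below. This proves (b).

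For (a), let $F_i$ be an active face containing $z'+h(z')\theta$. Aim at this point plus a fixed vector in the relative interior of $F_i$. By convexity, the segment keeps a fixed distance from the other faces. Prolong it slightly, and time it to arrive after time $1$. This shows that $\P_z(\sigma\le3)$ is bounded below on each set $\{h\le h_0\}$.

If $h(z)$ is large, the ball of radius $c\,h(z)$ about $z$ meets at most two faces, which are adjacent and inactive. By Lemma~\ref{inactive} and \eqref{osc},
\[
\E_zh(Z(t_0))-h(z)\le-t_0+C\sqrt{t_0}+o(1)\qquad\text{as }h(z)\to\infty .
\]
Fix $t_0\ge3$ large. By \eqref{osc} again, there are $\eps>0$, $\lambda<1$ and $h_0$ such that $\E_ze^{\eps h(Z(t_0))}$ is at most $\lambda e^{\eps h(z)}$ on $\{h\ge h_0\}$, and is bounded on $\{h\le h_0\}$. Hence, for large $M$ and some $\lambda_1<1$,
\[
\E_z\bigl[M+e^{\eps h(Z(t_0))};\ \sigma>t_0\bigr]\le\lambda_1\bigl(M+e^{\eps h(z)}\bigr)\qquad\text{for all }z.
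\]
Iteration gives exponential tails for $\sigma$, and \eqref{osc} gives the other moments.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{crit}]
Let $O$ be a large disc about the origin outside which the hypotheses hold. The usual supermartingale arguments show that the chain reaches $O$ almost surely in case (b), and within $Cf(x)$ steps on average in case (a). Each step has bounded conditional mean duration, and $\sigma$ has finite moments from any state of $S$. By Lemma~\ref{mom}(b), each visit to $O$ leads to $A$ within two steps with probability bounded below. Geometric trials prove (a) and (b).

In case (c), optional stopping shows that the chain avoids $O$ with positive probability from some state. If $Z$ were recurrent, it would visit the unit ball at arbitrarily late times. By Lemma~\ref{mom}(a), the chain would then reach $O$ almost surely, provided that $O$ is large enough.

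For (d), suppose that $Z$ is positive recurrent, and let $A$ be the unit ball. Let $\nu$ be the first $n$ with $X_n\in O$ or $\sigma_n\ge\tau_A$. Then $\E_x\nu\le\E_x\tau_A+1<\infty$. Put $f=(H-K)^+$, so that $\cA f\ge0$ off $O$. Lemma~\ref{mom}(a), applied at time $\tau_A$, shows that $\E_xf(X_\nu)$ is bounded in $x$. For a contradiction it is enough to prove $f(x)\le\E_xf(X_\nu)$.

In the Lipschitz case this is optional stopping. Otherwise let $\chi$ be smooth and nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $\chi_N=\chi(\rho/N)$ and $f_N=(\chi_NH-K)^+$. Where $f_N=0$ we have $\cA f_N\ge0$. At other points off $O$ we have $H>K$ and $r\le CN$, and Taylor's formula gives $\cA\chi_N\ge-CN^{-2}$. The mean product of the increments of $H$ and $\chi_N$ is bounded there. Hence
\[
\cA f_N\ge\chi_N\cA H-\cA K+H\cA\chi_N-C\ge-C,
\]
uniformly in $N$. Since $f_N$ is bounded,
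\[
f_N(x)=\E_xf_N(X_\nu)-\E_x\sum_{n<\nu}\cA f_N(X_n).
\]
Now $\cA f_N\to\cA f$ pointwise and $\E_x\nu<\infty$. Fatou's lemma gives $f(x)\le\E_xf(X_\nu)$.
\end{proof}

\section{The constants $\lambda_e$}\label{appC}

\begin{proof}[Proof of Lemma~\ref{lambda}]
Number the upstream face $1$ and the downstream face $2$. Then $w(t)=w(X(t))$ is a Brownian motion plus $c_1Y_1+c_2Y_2$, where $c_1,c_2>0$ are the normal speeds. The coordinate $n_i\cdot Z$ that vanishes initially stays nonnegative, so $|Y(t)|\ge ct-C|W(t)|$. Therefore
\begin{equation}\label{escape}
w(t)\ge w(0)+ct-C|W(t)| .
\end{equation}
The local time in a unit interval has bounded second moment. Gaussian tails now give $U_e(w)\le C(1+|w|)$ for all $w$, and $U_e(w)\le Ce^{-cw}$ for $w\ge0$.

Consider the half-space process that has only face $1$. Observed at the times $\sigma_n$, its coordinate $w$ is a random walk, with transition operator $P$ say. The step has mean $\bar c=c_1\E\sigma>0$ and has exponential moments. Given $n_1\cdot W$, it is Gaussian with variance bounded below, because $\Gamma$ is nonsingular and $\sigma\ge1$. So its characteristic function $\phi$ is analytic in a strip, with Gaussian decay there. In a narrower strip the only zero of $1-\phi$ is the simple zero at $0$. Shifting the contour in the inversion formula for $\phi/(1-\phi)$ shows that the renewal density is
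\[
\bar c^{\,-1}1_{\{y>0\}}+O(e^{-c|y|});
\]
compare Stone (1966).

Let $g=U_e-PU_e$. Started from $w<0$, the wedge and half-space processes agree up to time $\sigma$, and $L(\sigma)=0$, outside an event of probability $O(|w|^{-k})$. So $g$ decays faster than every power as $w\to-\infty$. It does so as $w\to+\infty$ by the bounds on $U_e$. These bounds also give $P^nU_e\to0$, whence $U_e=\sum_{n\ge0}P^ng$. The lemma follows with $\lambda_e=\bar c^{\,-1}\int g$.
\end{proof}

\begin{proof}[Verification of Example~\ref{ex3}]
We first show that $\lambda_e\to1/c_2$ as $\eps\to0$. We have $n_i\cdot R^j=1+O(\eps)$ and $(n_1-n_2)\cdot Z=O(\eps)w$, and the martingale part of $n_i\cdot Z$ has standard deviation $O(\eps)$ per unit time. So \eqref{escape} holds uniformly in $\eps$, with an extra term $-Ch_0$ when the process starts at height $h_0$.

For one step of the half-space walk from $w$, the mean of $\sup h$ on the event that $0$ is reached is at most $C\eps(1+|w|)^{-2}$. The renewal measure of unit intervals is bounded uniformly in $\eps$. Hence the height at the first passage to $w=0$ has mean $O(\eps)$, uniformly in the starting point.

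After that passage, $h\to0$ and $Y_1(t)+Y_2(t)-t\to0$ in probability, uniformly on bounded time intervals. So $w$ converges in law to the Brownian motion with drift $c_1$ on $(-\infty,0)$ and drift $c_2$ on $(0,\infty)$, started at $0$. By Tanaka's formula and \eqref{escape}, the expected total local times converge too. For the limit process, $\min(1,e^{-2c_2w})+c_2L$ is a martingale, so $\E L(\infty)=1/c_2$.

In the example, $\rho=x_1+2x_2$ just before the ray through $P_1$, and $\rho=x_1$ just after it. On that ray $k_e=-2$ and $c_2=\eta$, and the next side has $t_F=1/\eta$. The limits of all other terms in \eqref{delta} do not depend on $\eta$. Therefore
\[
\lim_{\eps\to0}\ \delta\sum_Ft_F|\nabla(\rho|_F)|^2=\frac1\eta-\frac2\eta+\text{const},
\]
which is negative for small $\eta$.
\end{proof}

\section*{References}
\begingroup\small\parindent=0pt\parskip=3pt

Atar, R., Budhiraja, A. and Dupuis, P. (2001). On positive recurrence of constrained diffusion processes. \emph{Ann. Probab.} \textbf{29} 979--1000.

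Bramson, M. (2011). A positive recurrent reflecting Brownian motion with divergent fluid path. \emph{Ann. Appl. Probab.} \textbf{21} 951--986.

Bramson, M., Dai, J. G. and Harrison, J. M. (2010). Positive recurrence of reflecting Brownian motion in three dimensions. \emph{Ann. Appl. Probab.} \textbf{20} 753--783.

Dai, J. G. and Harrison, J. M. (2012). Reflecting Brownian motion in three dimensions: a new proof of sufficient conditions for stability. \emph{Math. Methods Oper. Res.} \textbf{75} 135--147.

Dai, J. G. and Williams, R. J. (1995). Existence and uniqueness of semimartingale reflecting Brownian motions in convex polyhedrons. \emph{Theory Probab. Appl.} \textbf{40} 1--40. Correctional note, \textbf{50} (2006) 346--347.

Dupuis, P. and Williams, R. J. (1994). Lyapunov functions for semimartingale reflecting Brownian motions. \emph{Ann. Probab.} \textbf{22} 680--702.

El Kharroubi, A., Ben Tahar, A. and Yaacoubi, A. (2000). Sur la r\'ecurrence positive du mouvement brownien r\'efl\'echi dans l'orthant positif de $\R^n$. \emph{Stochastics Stochastics Rep.} \textbf{68} 229--253.

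El Kharroubi, A., Ben Tahar, A. and Yaacoubi, A. (2002). On the stability of the linear Skorohod problem in an orthant. \emph{Math. Methods Oper. Res.} \textbf{56} 243--258.

Fayolle, G., Malyshev, V. A. and Menshikov, M. V. (1995). \emph{Topics in the Constructive Theory of Countable Markov Chains}. Cambridge Univ. Press.

Hobson, D. G. and Rogers, L. C. G. (1993). Recurrence and transience of reflecting Brownian motion in the quadrant. \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{113} 387--399.

Lamperti, J. (1960). Criteria for the recurrence or transience of stochastic process I. \emph{J. Math. Anal. Appl.} \textbf{1} 314--330.

Lamperti, J. (1963). Criteria for stochastic processes II: passage-time moments. \emph{J. Math. Anal. Appl.} \textbf{7} 127--145.

MacPhee, I. M. and Menshikov, M. V. (2003). Critical random walks on two-dimensional complexes with applications to polling systems. \emph{Ann. Appl. Probab.} \textbf{13} 1399--1422.

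Menshikov, M. V. and Williams, R. J. (1996). Passage-time moments for continuous non-negative stochastic processes and applications. \emph{Adv. in Appl. Probab.} \textbf{28} 747--762.

Reiman, M. I. and Williams, R. J. (1988). A boundary property of semimartingale reflecting Brownian motions. \emph{Probab. Theory Related Fields} \textbf{77} 87--97.

Sarantsev, A. (2017). Reflected Brownian motion in a convex polyhedral cone: tail estimates for the stationary distribution. \emph{J. Theoret. Probab.} \textbf{30} 1200--1223.

Spitzer, F. (1958). Some theorems concerning 2-dimensional Brownian motion. \emph{Trans. Amer. Math. Soc.} \textbf{87} 187--197.

Stone, C. (1966). On absolutely continuous components and renewal theory. \emph{Ann. Math. Statist.} \textbf{37} 271--275.

Varadhan, S. R. S. and Williams, R. J. (1985). Brownian motion in a wedge with oblique reflection. \emph{Comm. Pure Appl. Math.} \textbf{38} 405--443.

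Williams, R. J. (1985). Recurrence classification and invariant measure for reflected Brownian motion in a wedge. \emph{Ann. Probab.} \textbf{13} 758--778.

\endgroup
\end{document}
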